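\documentclass[a4paper,UKenglish]{llncs}
\usepackage{amsmath,amssymb,xspace}
\newcommand\parag[1]{\smallskip\noindent\textbf{#1}}
\newcommand\MITL{\ensuremath{\mathsf{MITL}}\xspace}
\newcommand\RS{\ensuremath{\mathsf{RS}}\xspace}
\newcommand\TEXP{\ensuremath{\mathsf{3EXPTIME}}\xspace}
\newcommand\Until{\mathbin{\mathsf{U}}}
\newcommand\Fin{\lozenge}
\newcommand\wFin{\overline{\lozenge}}
\newcommand\Plant{\mathcal P}
\newcommand\Itf{\mathcal I}
\newcommand\Aut{\mathcal A}
\newcommand\cell{\mathit{cell}}
\newcommand\pt{\mathit{pt}}
\renewcommand\phi{\varphi}

\title{When is Real-time Synthesis Hard?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Reactive synthesis (\RS) from Metric Interval Temporal Logic (\MITL) is undecidable. For the full logic, the known remedies bound the clocks of the controller, the variability of all behaviours, or the time horizon. We show that none of these bounds is needed: \RS is in \TEXP, on infinite words, as soon as \emph{one} of the two players can act at only boundedly many instants per time unit. This covers controllers that act with a given period, even if they record with full precision the inputs of an unrestricted dense-time environment. For such controllers, \RS is \TEXP-complete and winning strategies are computable, although timed automata may be too weak to implement them. We also show that our condition is exact. Take any restriction on the timing of the players given by a deterministic timed automaton that can always return to its initial configuration. Under this restriction, \RS is decidable if and only if variability is bounded or one player meets our condition.
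\end{abstract}

\section{Introduction}

A real-time controller is judged on when it acts as much as on what it does, which makes such programs hard to write by hand. \emph{Reactive synthesis} (\RS) proposes to derive them from their specification. A \emph{controller} and an \emph{environment} take actions in a timed automaton, the \emph{plant}, and the controller must enforce a formula, here of \MITL~\cite{AFH96}. Think of a network switch. Packets arrive at arbitrary times, possibly in bursts, and are timestamped by the hardware. A control task wakes up every millisecond, reads the log and issues a command. The formula ties commands to arrivals through deadlines and minimal delays.

Without time, synthesis from linear temporal logic is decidable~\cite{PR89}. With time, it is undecidable for specifications given by timed automata~\cite{DM02}, even with one clock~\cite{LLPP26}, by \textsf{MTL}~\cite{BBC06}, and by \MITL~\cite{DGRR09}. Brihaye \textit{et al.}~\cite{BEGHMS16} extended the last result to finite words and to very small fragments of the logic. They also showed that it persists when only the precision, or only the number of clocks, of the controller is fixed.

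Decidability can be regained by weakening the logic, for instance to past timing constraints~\cite{DGRR09}. For the full logic, three kinds of restriction are known. The first fixes the \emph{resources} of the controller, that is, its clocks and its constants~\cite{DM02,BBC06,BEGHMS16}; Clemente, Lasota and Pi\'orkowski showed that the largest constant can be left free~\cite{CLP20}. The second bounds the \emph{variability} of all behaviours, which makes the specification deterministic~\cite{MNP07,NP10}. The third bounds the \emph{time horizon}~\cite{JORW11}. None of them decides whether the switch can be controlled: it runs forever, its inputs have unbounded variability, and its log may hold any number of timestamps. Periodic control is well understood for objectives on the states of the plant~\cite{CHR02}, but a formula of \MITL has in general no deterministic timed automaton to put in the plant.

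This leaves three questions.
($i$)~Can synthesis from full \MITL be decidable with no bound on resources, variability or horizon?
($ii$)~Which restrictions on the timing of the players make it decidable?
($iii$)~What is its complexity for periodic controllers, and can such controllers be built?

We answer ($i$) positively. Call a player \emph{sparse} if it has the opportunity to act at only boundedly many instants per time unit. If either player is sparse, then \RS is in \TEXP (Theorem~\ref{thm:dec}). This is the bound known for fixed resources~\cite{BEGHMS16}. The other player is unrestricted, and both have unlimited memory and precision. For ($ii$), we describe a restriction by a timed automaton, the \emph{interface}, and prove a dichotomy for all interfaces that can always return to their initial configuration: either variability is bounded, or a player is sparse, or \RS is undecidable (Theorem~\ref{thm:main}). For ($iii$), the problem is \TEXP-complete and a winning strategy can be computed (Theorem~\ref{thm:sampled}). These results do not come from determinisation, since a periodic controller may have to store unboundedly many timestamps (Example~\ref{ex:memory}).

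The translations of \MITL into timed automata~\cite{AFH96,MNP06} rest on the fact that only a few time points per time unit matter to a formula. An automaton can guess these points. A player cannot, because they depend on later moves of its opponent. Our main observation is that a sparse opponent has only boundedly many ways to move them, so the other player can \emph{announce all candidates in advance}. This turns the game into a finite one. We also use the separation between timed monitoring and untimed prediction of Ni\v{c}kovi\'c and Piterman~\cite{NP10}. On the negative side, we follow the scheme of~\cite{BBC06,BEGHMS16}, in which one player writes a computation and the other points at errors. What is new there is that the scheme fits inside every interface that is not in the decidable class.

\section{Reactive synthesis under timing restrictions}

A \emph{timed word} over $\Sigma$ is a finite or infinite sequence of \emph{events} $(a_1,\tau_1)(a_2,\tau_2)\cdots$ with $a_i\in\Sigma$ and $0\le\tau_1\le\tau_2\le\cdots$. The values $\tau_i$ are its \emph{instants}. It is \emph{Zeno} if it is infinite and its instants are bounded.

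\parag{The logic.} Formulas of \MITL are built from $\top$ and the letters with $\neg$, $\wedge$ and $\Until_I$, where $I$ is a non-singular interval with rational or infinite endpoints. All constants are written in binary. Position $i$ satisfies $\phi_1\Until_I\phi_2$ if some $j>i$ with $\tau_j-\tau_i\in I$ satisfies $\phi_2$ and all positions strictly between them satisfy $\phi_1$. A word satisfies a formula if its first position does. On the empty word, letters and until formulas are false. We omit $I=[0,\infty)$, and write $\Fin_I\phi=\top\Until_I\phi$ and $\wFin\phi=\phi\vee\Fin\phi$. As in~\cite{BEGHMS16}, if $\theta$ holds at no more than one position and $c>0$, an exact distance is expressed by
\[\Fin_{=c}\,\theta\;:=\;\Fin_{[0,c]}\theta\wedge\Fin_{[c,\infty)}\theta .\]

\parag{Reactive synthesis with a plant.} Let $\Sigma=\Sigma_C\uplus\Sigma_E$ consist of the actions of the controller and those of the environment. A \emph{plant} $\Plant$ is a deterministic timed automaton~\cite{AD94} over $\Sigma$, with locations $Q$, clocks $X$, and guards that compare clocks with rationals. Its \emph{behaviours} are the finite timed words on which it has a run. An event $e$ is \emph{enabled} after $u$ if $ue$ is a behaviour. An event $(a,t)$ \emph{beats} $(a',t')$ if $t<t'$, or if $t=t'$, $a\in\Sigma_E$ and $a'\in\Sigma_C$.

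The game $(\Plant,\phi)$ builds a word in rounds. The controller proposes one of its enabled events, or passes. The environment accepts, or \emph{overrules} with one of its own enabled events, which must beat the proposal if there is one. An accepted pass ends the play. The controller wins a non-Zeno play if its word satisfies $\phi$. Following~\cite{AFHMS03}, it wins a Zeno play if it has acted only finitely often. \RS asks whether the controller has a winning strategy, a strategy being an arbitrary function of the word played so far. Remark~\ref{rem:conv} discusses other conventions.

\parag{Restrictions on timing.} A player has an \emph{opportunity} at time $t$ along a behaviour $w$ if one of its events $(a,t)$ is enabled after a prefix of $w$ and is not beaten by the next event of $w$, if there is one.

\begin{definition}
A plant has \emph{bounded variability} if the number of instants of a behaviour in an interval of length $1$ is bounded. A player is \emph{sparse} if the number of times at which it has an opportunity along a behaviour, in an interval of length $1$, is bounded.
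\end{definition}

Both notions allow arbitrarily many simultaneous events. A plant is \emph{sampled} with period $p>0$ if it has a clock $z$ that is reset exactly by the transitions of the controller, whose guards imply $z=p$, while the guards of the environment imply $z<p$. The controller is then sparse.

\begin{example}\label{ex:memory}
Take period $2$. The environment may play any number of $a$'s in $(0,1)$, and then one $b$ in $(1,2)$. If it plays $b$, the controller must answer at time $2$, and must answer $\mathit{yes}$ exactly when $\wFin(a\wedge\Fin_{=1}b)$ holds. It wins by storing all timestamps. Now take a deterministic timed automaton with $k$ clocks, whose constants are multiples of $1/g$. Play $k+1$ letters $a$ at distinct times in $(0,1/g)$. One of these times, say $t$, is not the last reset time of any clock. The automaton then gives the same answer whether $b$ comes at $t+1$ or slightly later. So no timed automaton wins.
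\end{example}

We describe a restriction on the timing of the players by a fixed plant $\Itf$, the \emph{interface}. A plant $\Plant$ \emph{refines} $\Itf$ if some renaming of its actions, preserving their owners, maps its behaviours to behaviours of $\Itf$. Refinement preserves bounded variability and sparseness. Let $\RS[\Itf]$ be \RS restricted to the plants that refine $\Itf$; the plant and the formula are the input. Call $\Itf$ \emph{restartable} if its initial configuration can be reached from every reachable configuration.

\begin{theorem}\label{thm:main}
Let $\Itf$ be a restartable interface. If $\Itf$ has bounded variability or a sparse player, then $\RS[\Itf]$ is in \TEXP. Otherwise, $\RS[\Itf]$ is undecidable. One can decide which case holds.
\end{theorem}

\begin{example}
Leave the environment unrestricted. Then \RS is undecidable if the controller may answer each input immediately. It is also undecidable if the controller may act at any time but only once per time unit. It is decidable if the controller may only answer, immediately, inputs of a special kind that occur at least one time unit apart. Dually, it is decidable for an unrestricted controller against an environment that acts only at integer times.
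\end{example}

\parag{Retiming.} By scaling, we may take the constants of a given plant and formula to be integers. An increasing bijection $f$ of $[0,1)$ then defines a \emph{retiming}, which sends the time $n+r$ to $n+f(r)$, for $n\in\mathbb N$ and $r\in[0,1)$. Retimings preserve the comparisons of differences of timestamps with integers. Hence they preserve behaviours, opportunities and the truth of formulas. In particular, the timestamps of a behaviour can be made rational without moving those that already are.

\parag{Bursts.} A \emph{burst} consists of a behaviour $w_0$ with rational timestamps, ending at a time $t_0$, a rational $\eta>0$, and words $u_1,\dots,u_\ell\in\Sigma^+$, called \emph{steps}, with the following property. For all $t_0<t_1<\dots<t_j<t_0+\eta$, the plant can play $u_1,\dots,u_\ell,u_1,\dots$ cyclically after $w_0$, the $i$th step entirely at time $t_i$, and each step always takes the same transitions.

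A player $B$ can \emph{intervene} in the burst if some step contains an action of $B$, or if an action of $B$ is always enabled without delay after some non-empty prefix of some step. In the second case, if $B$ is the controller, this prefix must be the whole step. A player is \emph{dense} if, after some behaviour, one of its actions is enabled throughout a non-empty open interval of times. A plant with a burst has unbounded variability. A player that is dense, or can intervene in a burst, is not sparse. The converses hold too.

\begin{lemma}\label{lem:burst}
Take a plant with integer constants, and let $d=(2|X|+1)(|Q|+2)$.
\begin{enumerate}
\item[(a)] If a behaviour has more than $d$ instants in some interval $[s,s+1)$, then the plant has a burst.
\item[(b)] If a player has opportunities at more than $d$ times in $[s,s+1)$ along a behaviour, then it is dense or can intervene in some burst.
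\end{enumerate}
\end{lemma}

\begin{proof}
Make the timestamps of the behaviour $w$ rational. Follow its run, letting time pass after the last event. Call $t\in[s,s+1)$ \emph{critical} if $t=s$, or a clock reaches a positive integer at $t$, or a clock is reset at $t$ for the first time in $[s,s+1)$. Each clock gives at most two critical times. The other times thus form at most $2|X|+1$ open intervals. One of them, $H$, contains $|Q|+2$ of the instants, or of the opportunities.

On arrival at any time of $H$, the clocks that have been reset in $[s,s+1)$ lie in $(0,1)$. The other clocks are not reset in $H$, and keep non-integer values with fixed integer parts. So the transitions taken by a word played at a single time of $H$ depend only on the location it starts from.

(a) Leave out the first of the $|Q|+2$ instants. Two of the others, $t<t'$, start from the same location. Let $w_0$ be the part of $w$ before $t$. Let the steps be the words played at the instants in $[t,t')$, and choose $\eta$ with $t_0+\eta\in H$. This is a burst.

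(b) Assume that the player $B$ is not dense. Consider an opportunity at $t\in H$, given by a prefix $u$ and an event $(b,t)$. If $u$ had no event at time $t$, no clock would have an integer value when $b$ is played, and $B$ would be dense. So $t$ is an instant, and $u$ ends with a non-empty prefix of the word played at $t$. If $B$ is the controller and this prefix is proper, the next action belongs to $B$, since it does not beat $(b,t)$. Apply the construction of (a) to these $|Q|+2$ instants. Then $B$ can intervene in the first step.\qed
\end{proof}

So, when variability is bounded or a player is sparse, the bound can be taken to be $d$. A timed automaton with silent transitions can guess $s$ and $d+1$ instants or opportunities. Both properties therefore reduce to reachability~\cite{AD94}, which proves the last claim of Theorem~\ref{thm:main}.

\section{Without a sparse player, \RS is undecidable}\label{sec:undec}

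Let $\Itf$ be restartable, with unbounded variability and no sparse player. We can name the players $A$ and $B$, and find a burst whose first action belongs to $A$, so that one of the following holds:
\begin{itemize}
\item[($\alpha$)] $B$ can intervene in the burst;
\item[($\beta$)] all actions of the burst belong to $A$, and $B$ is dense.
\end{itemize}
Indeed, if some player is not dense, call it $B$. By Lemma~\ref{lem:burst}, it can intervene in a burst. The first action of a burst is enabled on an open interval, so it belongs to $A$. If both players are dense, take any burst and let $A$ own its first action. Player $A$ will write a computation, and $B$ will check it.

\parag{Rows.} Fix a deterministic Turing machine $\mathcal M$, started on a blank one-way infinite tape. For $k\ge0$, let $r_k$ be the word of length $k+2$ whose $i$th letter records the squares $i-1$, $i$ and $i+1$ after $k$ moves, including the state if the head is there. Flags in each letter tell whether it is first, last but one, or last.

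Let $\mathit{Row}$ be the regular set of words of length at least $2$ in which the flags are right, neighbouring letters agree, and the last letter has a blank middle square and a blank right square. Let $(\gamma,\gamma')\in R$ if the middle square of $\gamma'$ results from $\gamma$ by one move of $\mathcal M$, both or neither are flagged first, and $\gamma$ is flagged last exactly when $\gamma'$ is flagged last but one. If $\mathcal M$ has not halted after $k$ moves, then $r_{k+1}$ is the only word $r\in\mathit{Row}$ of length $k+3$ with $(r_k[i],r[i])\in R$ for all $i\le k+2$.

\parag{The plant.} The plant $\Plant$ runs in periods of the same rational duration $\Pi$. Each period leads $\Itf$ from its initial configuration back to it. Times below are offsets in the period, which has four parts.
\begin{enumerate}
\item The word $w_0$ is played.
\item In the \emph{free part}, the steps are played cyclically, at increasing times in $J=(t_0,t_0+\eta/2)$. The owner of the first action of a step chooses its time. The first event of a step begun by $A$ is a \emph{cell}, and carries a row letter chosen by $A$. The plant ensures that the cells spell a word of $\mathit{Row}$, and that they spell $r_0$ in the first period. The free part ends with the step whose cell is flagged last.
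\item The \emph{tail} completes the current cycle and plays two more, at prescribed rational times in $(t_0+\eta/2,t_0+\eta)$. The times of the last cycle are always the same. Hence the configuration of $\Itf$ after the tail is always the same.
\item A fixed word with rational timestamps returns to the initial configuration. In case ($\beta$), it is followed by a fixed word after which an action $b$ of $B$ is enabled on an open interval, then by $b$ at a prescribed time, and then by a second return. We take $\eta$ so small that this interval contains a translate $J+D$ of $J$, with $D$ rational.
\end{enumerate}
In each location, the owner of the next action of the period is \emph{due}. The plant stops in three ways.
\begin{itemize}
\item \emph{Check.} In case ($\alpha$), $B$ may play $\mathit{check}_j$, for $1\le j\le\ell$, wherever it can intervene in the free part or in the tail, except in the last cycle. This \emph{points} to the $j$th most recent cell. In case ($\beta$), $B$ may play $\mathit{check}$ instead of $b$, at any time in $J+D$. This points to the cell, if any, that lies exactly $D$ earlier.
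\item \emph{Complaint.} After the first cell of a row, $A$ may play $\mathit{complain}$ instead of a cell.
\item \emph{Halt.} The plant stops at the end of a period whose row shows the halting state.
\end{itemize}
Two clocks suffice: one is reset at each period, and one at each event. We give all transitions distinct names, so that $\Plant$ is deterministic and formulas can read its locations. Renaming each action to the action of $\Itf$ that it stands for shows that $\Plant$ refines $\Itf$.

\parag{The formula.} A cell $y$ is \emph{sound} if it is in the first period, or is flagged last, or satisfies both of the following conditions:
\begin{itemize}
\item[\textsf{S1}] there is a cell $x$ exactly $\Pi$ earlier, and the letters of $x$ and $y$ are related by $R$;
\item[\textsf{S2}] $y$ is flagged first, or the cells preceding $x$ and $y$ are exactly $\Pi$ apart.
\end{itemize}
Consider a complaint. Let $y$ be the last cell, and $z$ the last event, before it. The complaint is \emph{justified} if some cell $x$ has $\tau_y<\tau_x+\Pi\le\tau_z$. This says that steps begun by $B$ have used up the time at which $A$ had to copy $x$.

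Player $A$ wins a non-Zeno play exactly when it ends with a halt, with a justified complaint, with a check that does not point to an unsound cell, or in a location where $B$ is due.

This condition is expressible in \MITL. A play has at most one check, so a formula $\pt$ holds exactly at the cell pointed to. In case ($\alpha$), it counts the remaining cells with untimed modalities. In case ($\beta$), it is $\cell\wedge\Fin_{=D}\,\mathit{check}$. The formula $\mathit{pre}=\cell\wedge(\neg\cell\Until\pt)$ holds exactly at the preceding cell. Condition \textsf{S1}, and the second alternative of \textsf{S2}, become
\begin{gather*}
\textstyle\bigvee_{(\gamma,\gamma')\in R}\wFin\big(\gamma\wedge\Fin_{=\Pi}(\pt\wedge\gamma')\big),\\
\wFin\big(\cell\wedge\Fin_{=\Pi}\,\mathit{pre}\wedge(\neg\cell\Until(\cell\wedge\Fin_{=\Pi}\,\pt))\big).
\end{gather*}
The positions $y$ and $z$ of a complaint are defined by untimed formulas $\theta_y$ and $\theta_z$. The complaint is justified if and only if $\wFin(\cell\wedge\Fin_{[0,\Pi)}\theta_y\wedge\Fin_{[\Pi,\infty)}\theta_z)$ holds. The rest of the condition is untimed. Let $\phi$ be the resulting formula if $A$ is the controller, and its negation otherwise.

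\begin{proposition}\label{prop:red}
If $\mathcal M$ halts, then $A$ wins $(\Plant,\phi)$. Otherwise, $B$ wins.
\end{proposition}

\begin{proof}
Assume that $\mathcal M$ halts. Player $A$ moves whenever it is due, and writes $r_0,r_1,\dots$ It places the $i$th cell of a row exactly $\Pi$ after the $i$th cell of the previous row, if there is one, and at any legal time otherwise. If the intended time has already been reached, it complains. It can do so because $J$ is open, and the complaint is justified. All cells are sound, so a check loses for $B$. Every play is finite and is won by $A$.

Assume that $\mathcal M$ does not halt. Player $B$ moves whenever it is due. In the free part, it begins each of its steps before all the times $\tau_x+\Pi$, for $x$ a cell, that come after the latest cell. This is always possible, and then no complaint is justified.

If an unsound cell appears, $B$ points to it at its next chance. In case ($\alpha$), this chance comes within $\ell$ steps. If $B$ is the controller, its check cannot be overruled: either $B$ is due, or a step has just ended and the next action needs a positive delay. In case ($\beta$), the chance comes in the same period, unless the free part lasts forever. The play is then Zeno, and almost all its actions belong to $A$, so $A$ loses it.

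Suppose finally that all cells are sound, and that some row is $r_k$. By \textsf{S1}, \textsf{S2} and induction on $i$, the $i$th cell of the next row, unless flagged last, lies exactly $\Pi$ after the $i$th cell of $r_k$ and is related to it by $R$. Because of the flags, that row can only be $r_{k+1}$. So all rows are finite, the play is not Zeno, and no halt occurs. Hence $B$ wins.\qed
\end{proof}

The plant and the formula are computable from $\mathcal M$. Hence:

\begin{theorem}\label{thm:undec}
If $\Itf$ is restartable, has unbounded variability and has no sparse player, then $\RS[\Itf]$ is undecidable.
\end{theorem}

\section{Synthesis with a sparse player}\label{sec:dec}

We now fix a plant $\Plant$ and a formula $\phi$ whose constants are integers at most $K\ge1$. We do not need $\Plant$ to be restartable. Let $S$ be a sparse player, with the bound $d$ of Lemma~\ref{lem:burst}, and let $W$ be its opponent. Bounded variability is treated at the end.

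\parag{Landmarks.} For an interval $I$, let $J$ be the set of non-negative reals that lie strictly below all of $I$. On non-Zeno words,
\[\psi_1\Until_I\psi_2\;\equiv\;(\psi_1\Until\psi_2)\wedge\neg\Fin_J\neg\big(\psi_1\wedge(\psi_1\Until\psi_2)\big)\wedge\Fin_I\psi_2,\]
where the last conjunct is dropped if $I$ is unbounded, and the middle one if $J$ is empty. Indeed, the first two conjuncts say that the until has a witness at a distance beyond $J$. If this witness also lies beyond $I$, the position given by the last conjunct is an earlier witness.

So we assume that $\phi$ uses only the untimed $\Until$ and modalities $\Fin_I$ in which $I$ is bounded, and is non-singular or $[0,0]$. Let $\Phi$ be its set of subformulas. The number $m=|\Phi|$ is linear in the size of the original formula.

\emph{Slot} $n$ is the interval $[n,n+1)$, and $w_n$ is the part of a word $w$ in this slot. Let $w$ be non-Zeno. The \emph{landmarks} of slot $n$ are the fractional parts of the times of the first and the last position of $w_n$ that satisfy $\psi$, for each $\psi\in\Phi$. Let $\Lambda_n(w)$ be the set of landmarks of slots $n$ to $n+K$. It has at most $2m(K+1)$ elements.

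Consider $\Fin_I\psi$ at a position of slot $n$, with time $t$. For $j\ge1$, the set $t+I$ meets slot $n+j$ in an initial or a final segment, which is empty if $j>K$. This is where non-singularity is used. Therefore:
\begin{itemize}
\item[(\textsf F)] $\Fin_I\psi$ holds if and only if it has a witness in slot $n$, or the first or the last $\psi$-position of one of the slots $n+1,\dots,n+K$ is a witness.
\end{itemize}
Within a slot, whether a distance belongs to $I$ depends only on whether it is zero.

Let $v_n$ be the set of formulas $\psi_1\Until\psi_2\in\Phi$ such that some position beyond slot $n$ satisfies $\psi_2$, and all earlier positions beyond slot $n$ satisfy $\psi_1$. Let $L=(m+1)K$.

\begin{lemma}\label{lem:local}
$\Lambda_n(w)$ is determined by the pairs $(w_j,v_j)$ for $n\le j\le n+L$.
\end{lemma}

\begin{proof}
The truth values of $\psi_1\Until\psi_2$ in slot $n$ are determined by $v_n$ and by the values of $\psi_1$ and $\psi_2$ in slot $n$. Those of $\Fin_I\psi$ are determined by the times and the values of $\psi$ in slots $n$ to $n+K$. By induction, the values in slot $n$ of a formula of height $h\le m$ are determined by the pairs with $n\le j\le n+hK$.\qed
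\end{proof}

\parag{Simultaneous events.} A sparse player may make many choices at a single instant. We show that only boundedly many of their effects matter. Let $u\in\Sigma^+$, and let $\kappa$ be a set of temporal formulas of $\Phi$. Label the positions of $u$ with subsets of $\Phi$, from right to left, treating letters and Boolean connectives as usual:
\begin{itemize}
\item at the last position, a temporal formula holds if it is in $\kappa$;
\item elsewhere, $\psi_1\Until\psi_2$ holds if the next position has $\psi_2$, or has both $\psi_1$ and $\psi_1\Until\psi_2$;
\item elsewhere, $\Fin_I\psi$ holds if the next position has $\Fin_I\psi$, or has $\psi$ and $0\in I$.
\end{itemize}
The \emph{type} of $u$ maps each $\kappa$ to the list of the labels that occur, in order of first occurrence. The number $\theta$ of types is $2^{2^{O(m)}}$. Two non-Zeno words are \emph{similar} if they have the same instants and play words of the same type at each instant.

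\begin{lemma}\label{lem:similar}
Similar words have the same landmarks and agree on $\phi$.
\end{lemma}

\begin{proof}
Let $\kappa_t$ and $\kappa'_t$ be the sets of temporal formulas true at the last position of instant $t$ in the two words. Starting from these sets, the rules above give the true labels. We show, by induction on $\chi$, that $\kappa_t$ and $\kappa'_t$ agree on $\chi$ for all $t$.

Restricted to the proper subformulas of $\chi$, the labels depend only on the same restriction of $\kappa$. By induction, the two words thus have the same list of restricted labels at each instant. Now $\Fin_I\psi\in\kappa_t$ if and only if $\psi$ holds somewhere at an instant $t'>t$ with $t'-t\in I$. Also, $\psi_1\Until\psi_2\in\kappa_t$ if and only if the first position after instant $t$ that satisfies $\psi_2\vee\neg\psi_1$ exists and satisfies $\psi_2$. The lists determine both conditions. So $\kappa_t=\kappa'_t$, the full lists agree, and the lemma follows.\qed
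\end{proof}

\parag{Playing slot by slot.} In the \emph{stepwise game}, each round has a \emph{range} of times, in which proposals and overruling events must lie. An accepted pass is now a \emph{skip}, and the play goes on. The first range is $\{0\}$, and the range after an event at time $t$ is $\{t\}$. A skip leads from $\{t\}$ to $(t,\lfloor t\rfloor+1)$, and from an open range $(t,n)$ to $\{n\}$. The winner is determined by the word of events, as before. A \emph{history} is a finite sequence of events and skips. A \emph{phase} is a maximal sequence of consecutive rounds with the same singleton range.

The controller wins the stepwise game if and only if it wins $(\Plant,\phi)$. In one direction, it passes until the range contains its original proposal. In the other, it proposes at once the first event that it would propose if all rounds were skipped. In both cases the resulting words are the same.

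The stepwise game has perfect information, and its winning set is Borel when moves carry the discrete topology. By Martin's theorem~\cite{Mar85}, which allows arbitrary sets of moves, one of the players has a winning strategy. It thus suffices to decide whether $W$ has one.

\parag{Announcing the landmarks.} Let
\[\beta=(|\Sigma|d+1)(\theta+1)|Q|2^{|X|},\qquad b=\beta^{2d},\qquad N=2m(K+1)(2^mb)^{L+1}.\]
The number $N$ is doubly exponential in the size of the input. The \emph{announcement game} is the stepwise game in which, at the start of each slot $n$, player $W$ also announces a tuple $Z_n\in[0,1)^N$. A non-Zeno play with word $w$ is \emph{honest} if, for all $n$, every element of $\Lambda_n(w)$ occurs in $Z_n$. Player $W$ wins a non-Zeno play if it is honest and $W$ wins it in the stepwise game. Zeno plays are won as before.

\begin{proposition}\label{prop:announce}
$W$ wins the stepwise game if and only if it wins the announcement game.
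\end{proposition}

\begin{proof}
If $W$ wins the announcement game, it wins the stepwise game by keeping its announcements to itself. Conversely, let $W$ win the stepwise game. Its strategy yields a tree $T$ of histories such that all branches are won by $W$ and, at each node, $W$ can force the result of the round to be a child of that node. If $W$ is the environment, we get $T$ by attaching to each node one play of the strategy that produces it; the children are its replies to the possible proposals.

\emph{Step 1: branching needs an opportunity.} At a node $h$, let $O$ be the set of enabled events of $S$ in the current range. By sparseness, $|O|\le|\Sigma|d$. There are at most $|O|+1$ children: one per proposal if $S$ is the controller, and one per reply if $S$ is the environment. Suppose that there are at least two, and let $e$ be an earliest element of $O$.

If $S$ is the environment, it can overrule the proposal of $W$, so no child beats $e$. If $S$ is the controller and some child beats $e$, this child is an event of $W$ that is a legal reply to every proposal. In that case we delete all other children. After this pruning:
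\begin{itemize}
\item[($\dagger$)] if $h$ has at least two children, then some time $t(h)$ in its range is no later than the next event on any branch through $h$, and $S$ has an opportunity at $t(h)$ along the word of every history of $T$ that extends $h$.
\end{itemize}

\emph{Step 2: merging phases.} Let $h$ be a node at which a phase starts. Group the descendants of $h$ at which this phase has just ended by two data: the configuration of the plant, and the type of the whole word played at this instant, or the fact that it is empty. The configuration is given by a location and a set of reset clocks. So there are at most $\beta$ groups. Fix a representative in each.

Player $W$ now keeps a \emph{virtual} history in $T$ and follows $T$ from it. At the end of each phase, it replaces the virtual history by the representative of its group. The real and virtual histories lead to the same configuration and the same range, so this is a legal strategy. A replacement changes only the last phase. Hence the virtual histories converge to a branch of $T$, the \emph{virtual play}, which is won by $W$.

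If the real play is not Zeno, its word is similar to that of the virtual play, and $W$ wins it by Lemma~\ref{lem:similar}. If it is Zeno, so is the virtual play. They can differ only in finite phases whose virtual version contains a branching node. By ($\dagger$) and sparseness, there are finitely many of those, so $W$ wins again.

\emph{Step 3: counting.} Within a slot, the virtual history grows alternately by a phase and by a round with an open range. Each has at most $\beta$ possible finite outcomes, and has more than one only if it contains a branching node. By ($\dagger$), distinct such phases give distinct opportunities, and so do distinct such rounds. There are thus at most $2d$ of them on each path through the slot. Hence a virtual history at the start of slot $n$ has at most $b$ possible extensions to the start of slot $n+1$.

At the start of slot $n$, let $W$ announce the union of the sets $\Lambda_n(y)$, where $y$ ranges over the words of the non-Zeno virtual plays that are still possible. By Lemma~\ref{lem:local}, there are at most $(2^mb)^{L+1}$ different such sets. So $N$ entries suffice. By Lemma~\ref{lem:similar}, every non-Zeno play is honest.\qed
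\end{proof}

\parag{Reducing to a finite game.} The legal moves from a position of the announcement game depend only on the following data:
\begin{itemize}
\item the location, the kind of range, and the move that is expected;
\item the fractional part of the left end of the range, and the action and fractional part of the pending proposal, if any;
\item for each clock, the fractional part of its last reset time, and the number of slot boundaries since then, capped at $K+1$.
\end{itemize}
Add the current tuple $Z$ to these data. Label each event with its action, the kind of its range, and the comparisons of its fractional part with the entries of $Z$. Label each announcement with the equalities between old and new entries.

Identify two positions if a retiming maps the data of one to the data of the other. This is a bisimulation that preserves labels. A class is given by the discrete data and the order of at most $N+|X|+3$ numbers, including $0$. The quotient is thus a game graph of triply exponential size, which can be built in triply exponential time. For every objective on sequences of labels, it has the same winner as the announcement game.

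It remains to recognise the objective. We build a nondeterministic generalised B\"uchi automaton $\Aut$ for the non-Zeno plays won by $W$. It guesses, for each event, the formulas of $\Phi$ that hold there, and requires $\phi$ to have the value that $W$ wants. It checks letters, Boolean connectives and untils by the usual tableau~\cite{VW94}. If the word is finite, it also guesses its last event, where no until may hold. It requires infinitely many announcements. If it never guesses the end of the word, it also requires, for each $\psi_1\Until\psi_2\in\Phi$, infinitely many events that satisfy $\psi_2\vee\neg(\psi_1\Until\psi_2)$.

In slot $n$, the automaton also holds a \emph{table}. For each $\psi\in\Phi$ and $0\le j\le K$, the table either says that slot $n+j$ has no $\psi$-position, or gives two indices in $Z_n$ for the first and the last one. The entries with $j=0$ are checked against the guesses made in the current slot. At an announcement, the table is shifted, its indices are translated through the equalities in the label, and new entries are guessed for $j=K$. The run dies if some index has no translation.

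The formulas $\Fin_I\psi$ are checked by (\textsf F). Witnesses in the current slot need $O(m)$ bits. The distance from an event with fractional part $r$ to a landmark $z$ of slot $n+j$ is $j+z-r$. Its membership in $I$ is given by $j$ and by the comparison of $r$ with $z$, which is in the label.

By induction on formulas, the guesses and the tables of an accepting run are the true ones, so the play is honest and won by $W$. Conversely, the true values give an accepting run on every such play. The automaton has $(N^2+1)^{m(K+1)}2^{O(m)}$ states, which is doubly exponential. The Zeno plays are those with finitely many announcements, and a few more states handle them.

A B\"uchi automaton with $s$ states has an equivalent deterministic parity automaton with $2^{O(s\log s)}$ states and $O(s)$ priorities~\cite{Pit07}. A parity game with $v$ vertices and $q$ priorities can be solved, with positional strategies, in time $v^{O(q)}$~\cite{Zie98}. In the product game, $v$ is triply exponential and $q$ is doubly exponential. The total time is triply exponential.

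\parag{Bounded variability.} This case is essentially known~\cite{MNP07,NP10}, and the same construction covers it without announcements. We label the slot boundaries, and replace $Z$ by the fractional parts of the at most $d(K+1)$ instants of the last $K+1$ slots. The label of an event then compares its distance from each of these instants with the integers. Inside an instant, $\Aut$ uses the rules that define types. For each stored instant, it keeps two sets: the formulas $\Fin_I\psi$ guessed at its last position, and those for which a later witness has been seen. The two sets must agree when the instant is dropped. This needs $2^{O(md(K+1))}$ states, and we conclude as above.

\begin{theorem}\label{thm:dec}
\RS is in \TEXP for the class of all plants that have bounded variability or a sparse player.
\end{theorem}

Together with Theorem~\ref{thm:undec} and Lemma~\ref{lem:burst}, this proves Theorem~\ref{thm:main}.

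\begin{remark}\label{rem:conv}
For Zeno plays, the proof of Theorem~\ref{thm:dec} only needs an $\omega$-regular condition on actions that does not depend on finite prefixes. The winner of a play with finitely many events may also depend on the region reached by its last event. Indeed, the real and virtual plays share this region, and it can be added to the labels. This expresses the rule of~\cite{BEGHMS16} that the controller must move when the environment cannot. In particular, if the controller is sparse, the theorem covers the finite-word problem of~\cite{BEGHMS16}, in which every non-empty prefix accepted by the plant must satisfy $\phi$. Let the environment stop the play by an action without delay after reaching an accepting location, require $\phi$ of the word before this action, and give Zeno plays to the controller.
\end{remark}

\section{Sampled controllers}

We come back to the controllers of the introduction. Theorem~\ref{thm:dec} decides whether one exists, but two points remain. First, the doubly exponential number of landmarks might be an artefact of the proof. Second, the controller is the sparse player, so its strategy in the finite game reads announcements that a real environment does not make.

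\begin{theorem}\label{thm:sampled}
\RS is \TEXP-complete for sampled plants. When the controller wins, one can compute a program that implements a winning strategy. After scaling constants to integers, this program reads only the actions, the integer parts of the timestamps, and the order of their fractional parts, with $0$ included.
\end{theorem}

For hardness, the controller uses exponentially many periods to run a binary search in a burst of doubly exponential length (Appendix~\ref{app:hard}). For the program, we replace the objective by a stronger one for which it is enough to stay in the winning region (Appendix~\ref{app:program}).

Two questions are left open. Theorem~\ref{thm:main} does not classify the interfaces that cannot restart, among which a bounded horizon gives further decidable cases~\cite{JORW11}. We also do not know whether one can decide, for a sampled plant, if some timed automaton is a winning controller. By Example~\ref{ex:memory}, this is a different problem from \RS.

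\appendix

\section{Proof of Theorem~\ref{thm:sampled}: hardness}\label{app:hard}

\TEXP equals alternating doubly exponential space~\cite{CKS81}. So fix an alternating Turing machine that uses at most $2^M$ squares, where $M$ is exponential in the length of its input. We assume that all its computations halt, after at least one move, and that every non-halting configuration has two transitions, numbered $0$ and $1$. We build a sampled plant with period $3$ and a formula, both of polynomial size, such that the environment wins if and only if the machine accepts. A player that fails to make a prescribed move loses, and the controller wins all infinite plays.

\parag{Writing configurations.} In each period, the environment writes a \emph{row} of cells at increasing offsets in $[1,2)$. A cell records a square and its two neighbours, with end markers at the borders. It also records a bit, which names the transition that led to this row. The plant checks that:
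\begin{itemize}
\item neighbouring cells agree, the bit is constant along the row, and the row has exactly one head;
\item the first row is the initial configuration, padded with blanks;
\item after a universal state, the bit is the last action of the controller.
\end{itemize}
Two cells are \emph{consistent} if the middle square of the second results from the first under the bit of the second.

At the end of each period, the controller plays $0$ or $1$. From the second row on, it may play $\mathit{check}$ instead. If the row is halting and there is no check, the play stops, and the environment wins exactly when the row is accepting.

\parag{Binary search.} A check is followed by $M+1$ periods, counted by a clock. In each of the first $M$, the environment plays three markers at offsets $\mathit{lo}<\mathit{mid}<\mathit{hi}$, starting with $\mathit{lo}=1$ and $\mathit{hi}=2$. The controller answers $\mathit{left}$ or $\mathit{right}$. Accordingly, the outer markers of the next period must be at $\mathit{lo}$ and $\mathit{mid}$, or at $\mathit{mid}$ and $\mathit{hi}$. The last period has only its two outer markers, named $\mathit{Lo}$ and $\mathit{Hi}$.

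The names of the other markers include the parity of their period. So the requirement that marker $y$ of the next period comes exactly $3$ later is expressed by $(\neg y\Until_{[0,3]}y)\wedge(\neg y\Until_{[3,\infty)}y)$. For $c\in\{3(M+1),3(M+2)\}$, let
\[\mathit{in}_c=\cell\wedge\Fin_{[0,c]}\mathit{Lo}\wedge\Fin_{(c,\infty)}\mathit{Hi}.\]
These two formulas select the cells of the last two rows whose offsets lie in the final half-open interval. The environment wins after a check if the markers are placed as required, each $\mathit{in}_c$ holds exactly once, and the two selected cells are consistent. All this is expressible in \MITL in polynomial size.

\parag{Correctness.} Assume that the machine accepts. The environment follows an accepting strategy and writes true configurations of length $2^M$, with the $i$th cell at offset $1+(i-1)2^{-M}$. It puts $\mathit{mid}$ at the midpoint each time, and wins.

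Assume that the machine rejects. Call a half-open interval of offsets \emph{good at depth $j$} if each of the last two rows has exactly $2^{M-j}$ cells in it, and corresponding cells are consistent. The controller follows a rejecting strategy as long as $[1,2)$ is good at depth $0$. If this always holds, the rows form a true computation, which rejects. Otherwise, the controller checks. If both parts of an interval are good at depth $j+1$, the interval is good at depth $j$. So the controller can keep an interval that is not good down to depth $M$, and it wins.

\section{Proof of Theorem~\ref{thm:sampled}: computing a controller}\label{app:program}

We bound the number of visits to accepting states, in the spirit of Kupferman and Vardi~\cite{KV05}. Let $\Plant$ be sampled, with integer constants, and let the controller win $(\Plant,\phi)$. We use the notation of Section~\ref{sec:dec}, with $W$ the environment. The controller acts at most once per slot, so it wins all Zeno plays. We compute a finite-memory winning strategy $\sigma$ for it in the finite game. Let $k$ exceed the number of triples made of a vertex of this game, a memory state of $\sigma$ and a state of $\Aut$.

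\parag{A stronger objective.} Let $\alpha_1,\dots,\alpha_q$ list $\top$ and the formulas $\psi_2\vee\neg(\psi_1\Until\psi_2)$, for $\psi_1\Until\psi_2\in\Phi$. In an infinite word, each of them holds infinitely often.

Extend $\Plant$ to $\Plant'$ by giving the environment a primed copy of every action. Primed actions are always enabled, and once one has been played, only primed actions are. The controller is still sparse. The formulas of $\Phi$ are read ignoring primes. Call a word \emph{ripe} if it has $kq$ unprimed positions, each at least one time unit after the previous one, that satisfy $\alpha_1,\dots,\alpha_q,\alpha_1,\dots$ cyclically. Nested modalities $\Fin_{[1,\infty)}$ express this. Let $\phi'$ say that $\phi$ holds, or that the word has a primed action and is not ripe.

\begin{lemma}\label{lem:ripe}
The controller wins $(\Plant',\phi')$.
\end{lemma}

\begin{proof}
Otherwise, the environment wins the stepwise game of $(\Plant',\phi')$. Take its tree $T$, pruned as in Step~1 of Proposition~\ref{prop:announce}. No branch is Zeno. A node can branch only if an action of the controller is enabled, which happens at most once per slot on each branch. So a history has at most $|\Sigma|+1\le b$ extensions by one slot. By Lemma~\ref{lem:local}, $N$ entries suffice to announce the landmarks, with respect to $\Phi$, of all the branches that are still possible. This bound does not depend on $k$.

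Let the environment follow $T$ with these announcements, against $\sigma$, in the announcement game of $(\Plant,\phi)$, until it first plays a primed action. If it never does, the play is honest and violates $\phi$, which is impossible because $\sigma$ wins. Otherwise, complete the play to a branch of $T$. The word of this branch violates $\phi$ and is ripe.

The true values of the formulas on this word give a run of $\Aut$ on the part of the play before the first primed action. Consider the $k$ positions chosen for $\alpha_q$. Two of them show the same triple. Between these two, the run meets an announcement and every $\alpha_i$. Repeating this loop gives a path of the finite game that follows $\sigma$ and is accepted by $\Aut$. This is again impossible.\qed
\end{proof}

\parag{The program.} Call a behaviour $u$ of $\Plant$ \emph{safe} if the controller wins $(\Plant',\phi')$ when the play has begun with $u$. Safety is invariant under retiming, and it is decidable. To decide it, make the timestamps of $u$ rational. Prefix $\Plant'$ with a chain of transitions in which the environment must replay $u$, with fresh letters that count as the unprimed ones, and let the controller win if this chain is not completed. Then apply Theorem~\ref{thm:dec}.

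After $u$, with next sampling time $t$, the program proposes an enabled event $(a,t)$ such that $u(a,t)$ is safe. If there is none, it passes.

The empty word is safe by Lemma~\ref{lem:ripe}. Let $u$ be safe. Every enabled event of the environment in $\Plant$ beats every proposal, so it leads to a safe word. If the program passes, then a winning strategy from $u$ must pass too, so $u$ satisfies $\phi$. Hence all prefixes of a play are safe, and all finite plays are won.

Suppose that an infinite non-Zeno play $w$ violates $\phi$. Some prefix $u$ of $w$ contains positions that make $w$ ripe. From $u$, the environment wins $(\Plant',\phi')$ by playing the rest of $w$ with primes. It can do so, because the next event of $w$ is no later than the next sampling time. This contradicts the safety of $u$. So the program wins every play.

\end{document}
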